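\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\e}{\varepsilon}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\1}{\mathbf 1}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Quasirandom graphs and symmetric designs\\ as solutions of the inducibility problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{inducibility problem} for a graph $F$ is to maximise the number of induced copies of $F$ in a graph of order $n$. Let $T^-_{s,t}$ be the complete bipartite graph with parts of sizes $2\le s\le t$ and one edge removed. For all but finitely many pairs $(s,t)$, we determine the inducibility constant of $T^-_{s,t}$ and show that the large extremal graphs are bipartite and quasirandom, of density $1-1/(st)$.

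We also show that the exact problem for $T^-_{2,3}$ (the 4-cycle with a pendant edge) and for $T^-_{2,4}$ is a problem of design theory. For all large $n$ in a certain residue class, we prove a polynomial upper bound that is attained if and only if a symmetric design with given parameters exists. Projective spaces over $\mathbb F_8$ then give the exact answer for $T^-_{2,4}$ for infinitely many~$n$.
\end{abstract}

\section{Introduction}

Let $F$ be a graph with $\kappa$ vertices. We write $\Lambda_F(G)$ for the number of induced copies of $F$ in a graph $G$, and $\Lambda_F(n)$ for the maximum of this number over graphs of order $n$. The graphs attaining the maximum are called \emph{extremal}. The \emph{inducibility constant} of $F$ is
\[
\lambda_F:=\lim_{n\to\infty}\Lambda_F(n)\Big/\binom n\kappa .
\]

The study of these quantities goes back to Pippenger and Golumbic~\cite{PG}. The infinite families of graphs for which $\lambda_F$ has been determined include complete bipartite graphs~\cite{BS}, Tur\'an graphs~\cite{LMZ} and, very recently, long cycles and paths~\cite{LZZ,Paths}. Large balanced blowups of a fixed graph are treated in~\cite{HHN}. In each of these families the optimal constructions are blowups or iterated blowups. Moreover, Jain, Michelen and Wei~\cite{JMW} proved that a binomial random graph of constant density in $(0,1)$ is never asymptotically optimal.

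Randomness can nevertheless be necessary. Let $T_{s,t}$ be the complete bipartite graph with parts of sizes $s$ and $t$, and let $T^-_{s,t}$ be obtained from it by deleting an edge. Bodn\'ar and Pikhurko~\cite{BP} discovered that the almost extremal graphs for $T^-_{2,3}$, which is the 4-cycle with a pendant edge, are bipartite and quasirandom of density $5/6$. Bodn\'ar, Gao, Le\'on, Liu, Pikhurko and Sun~\cite{Six} found four more examples on six vertices, among them $T^-_{2,4}$ and $T^-_{3,3}$. These five results, which rely on computer-generated flag algebra certificates, are the only ones of this kind that we know of.

Our first theorem gives a two-parameter family of such examples, with a proof that does not use a computer. For $2\le s\le t$, put
\begin{equation}\label{eq:par}
\kappa:=s+t,\qquad m:=st,\qquad p:=1-\frac1m,\qquad \omega:=p^{m-1}.
\end{equation}
Let $\varphi(x)$ be the probability that a binomial random variable with parameters $\kappa$ and $x$ takes a value in $\{s,t\}$, and let $\varphi^*$ be the maximum of $\varphi$ on $[0,1]$. Brown and Sidorenko~\cite{BS} showed that $\varphi^*=\lambda_{T_{s,t}}$.

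\begin{theorem}\label{th:main}
There is $t_0$ such that, whenever $2\le s\le t$ and $t\ge t_0$, the graph $F:=T^-_{s,t}$ satisfies
\begin{equation}\label{eq:main}
\lambda_F=\left(1-\frac1{st}\right)^{st-1}\varphi^* .
\end{equation}
Moreover, the following statements hold for graphs $G$ of order $n\to\infty$.
\begin{enumerate}
\item[(i)] If $\Lambda_F(G)=(\lambda_F+o(1))\binom n\kappa$, then there is a partition $V(G)=V_0\cup V_1$ such that $\varphi(|V_0|/n)=\varphi^*+o(1)$, each part spans $o(n^2)$ edges, and the bipartite graph $G[V_0,V_1]$ is $p$-quasirandom.
\item[(ii)] If $G$ is extremal, then this partition can be chosen so that both parts are independent and every vertex of $V_i$ has $(p+o(1))|V_{1-i}|$ neighbours, for $i\in\{0,1\}$.
\end{enumerate}
\end{theorem}

Table~\ref{ta:known} shows what is now known about this family. Formula~\eqref{eq:main} agrees with the three computer-generated values. It fails for the 4-vertex path $T^-_{2,2}$, where it would give $81/512$.

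\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c}
\hline
$(s,t)$ & $\lambda_F$ & Quasirandom density & Reference\\
\hline\hline
$(2,2)$ & unknown, at least $1173/5824$ & -- & \cite{EL}\\
$(2,3)$ & $\frac58\,(5/6)^5$ & $5/6$ & \cite{BP}\\
$(2,4)$ & $\frac{15}{32}\,(7/8)^7$ & $7/8$ & \cite{Six}\\
$(3,3)$ & $\frac5{16}\,(8/9)^8$ & $8/9$ & \cite{Six}\\
\hline
$2\le s\le t$, $\ t\ge t_0$ & $\varphi^*\,(1-1/st)^{st-1}$ & $1-1/st$ & Theorem~\ref{th:main}\\
\hline
\end{tabular}
\caption{The inducibility constant of $F=T^-_{s,t}$.}\label{ta:known}
\end{table}

The next question is which quasirandom graphs are exactly extremal. Bodn\'ar and Pikhurko~\cite{BP} reduced this question for $T^-_{2,3}$ to bipartite host graphs and left the resulting problem open. Our second theorem shows that it contains an existence problem for designs.

We identify a \emph{symmetric $(v,d,c)$-design} with its \emph{incidence graph}. This is a $d$-regular bipartite graph with two parts of size $v$ in which any two vertices of the same part have exactly $c$ common neighbours.

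\begin{theorem}\label{th:design}
Let $t\in\{3,4\}$, $q:=2t$ and $F:=T^-_{2,t}$. Let $v\equiv q+1\pmod{q^2}$ be sufficiently large, and define the integers
\[
d:=\frac{(q-1)v+1}{q},\qquad c:=\frac{(q-1)d}{q}.
\]
Then
\begin{equation}\label{eq:design}
\Lambda_F(2v)\le 2v(v-1)(d-c)\binom{c}{t-1},
\end{equation}
with equality if and only if a symmetric $(v,d,c)$-design exists. In the case of equality, the extremal graphs are precisely the incidence graphs of such designs.
\end{theorem}

If $v=q^2\mu+q+1$, then the complementary designs have parameters $(q^2\mu+q+1,\,q\mu+1,\,\mu)$. An exact solution for the 4-cycle with a pendant edge would therefore decide the existence of all large symmetric $(36\mu+7,\,6\mu+1,\,\mu)$-designs. For $q=8$, finite geometry supplies infinitely many of the required designs.

\begin{corollary}\label{co:PG}
Let $F:=T^-_{2,4}$. For all large $r$, equality holds in~\eqref{eq:design} for $v=(8^{r+1}-1)/7$, and the non-incidence graph of points and hyperplanes of the projective space $PG(r,8)$ is extremal. The function $\Lambda_F(n)$ is not eventually a quasi-polynomial in~$n$.
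\end{corollary}

As far as we know, this is the first exact value of $\Lambda_F(n)$ for infinitely many $n$ in a case where the optimum is quasirandom.

These results have limits. We do not compute $t_0$, so finitely many pairs $(s,t)$ remain open, and we make no progress on the 4-vertex path. For $T^-_{2,3}$ we do not know whether~\eqref{eq:design} is attained for any large~$v$.

Our proofs draw on several known ideas. The inequality behind~\eqref{eq:main} comes from the H\"older property of complete bipartite graphs (see Hatami~\cite{H}). Chao, Xu and Zakharov~\cite{CXZ} solved an analogous problem about affine subspaces that meet a set in exactly one point. What we need is a version with an error term, and we derive it from an identity in Section~\ref{se:bip}. Section~\ref{se:const} uses the stability approach of Hatami, Hirst and Norine~\cite{HHN}, and Section~\ref{se:struct} follows the plan of~\cite[Section~5]{BP}. Obtaining designs from the convexity of codegree counts, as in Section~\ref{se:exact}, is classical in the Zarankiewicz problem~\cite{R}. In our setting the density and the part sizes are also free, and they have to be determined exactly.

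\section{Preliminaries}

Throughout, $F:=T^-_{s,t}$ and we use the notation~\eqref{eq:par}. The graph $F$ is connected, so its bipartition is unique. The neighbourhood of a vertex $u$ is denoted by $\Gamma(u)$. An \emph{embedding} is an injection that preserves both edges and non-edges.

A growing bipartite graph $G[V_0,V_1]$ with $n$ vertices and parts of size $\Omega(n)$ is \emph{$p$-quasirandom} if there are $p|X||Y|+o(n^2)$ edges between any $X\subseteq V_0$ and $Y\subseteq V_1$. We use two standard consequences. First, counts of small subgraphs inside prescribed vertex subsets agree, up to lower order terms, with those in a random bipartite graph of density $p$. Second, subtracting $p$ from each entry of the biadjacency matrix gives a matrix of operator norm $o(n)$.

\subsection{Graphons}

We refer to Lov\'asz~\cite{L} for graphons and for the cut distance $\delta_\square$. The random graph $\mathbb G(\kappa,W)$ is obtained by choosing independent uniform points $x_1,\dots,x_\kappa\in[0,1]$ and joining each pair $ij$ independently with probability $W(x_i,x_j)$. By compactness, $\lambda_F$ is the maximum of $\P(\mathbb G(\kappa,W)\cong F)$ over all graphons. A maximiser is called \emph{extremal}. We need the following sampling lemma.

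\begin{lemma}[{\cite[Lemma~10.16]{L}}]\label{lm:sample}
For every graphon $W$, we have $\delta_\square(\mathbb G(\kappa,W),W)\le 22/\sqrt{\log\kappa}$ with probability at least $1-\exp(-\kappa/(2\log\kappa))$.
\end{lemma}

For a measurable $f:[0,1]\to[0,1]$, add to $\mathbb G(\kappa-1,W)$ a new vertex, called the \emph{root}, and join it to each $i$ independently with probability $f(x_i)$. We call $f$ the \emph{row} of the root, and let $R_W(f)$ be the probability that the resulting graph is isomorphic to $F$. If $W$ is extremal, then
\begin{equation}\label{eq:root}
R_W\bigl(W(x,\cdot)\bigr)=\lambda_F\quad\mbox{for almost every }x.
\end{equation}
Indeed, the left-hand side has average $\lambda_F$, and if it were not constant then a small change of the underlying measure would increase the density of $F$.

Let $B_x$ denote a graphon with two parts of measures $x$ and $1-x$ that equals $0$ inside the parts and $p$ between them. A sample from $B_x$ is isomorphic to $F$ exactly when its points split into sets of sizes $s$ and $t$ and precisely one crossing pair is missing. This has probability $\varphi(x)\,m(1-p)p^{m-1}=\varphi(x)\omega$. Since $\omega\ge1/\mathrm e$ and $\varphi(s/\kappa)\ge1/(\kappa+1)$, we obtain
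\begin{equation}\label{eq:lower}
\lambda_F\ge\omega\varphi^*\ge\frac1{\mathrm e(\kappa+1)}.
\end{equation}

\subsection{Two small cases}

The following results are needed only for Theorem~\ref{th:design} and Corollary~\ref{co:PG}.

\begin{theorem}\label{th:small}\mbox{}
\begin{enumerate}
\item[(a)] \textup{(\cite[Section~5]{BP})} For $(s,t)=(2,3)$, statements (i) and (ii) of Theorem~\ref{th:main} hold, with $|V_0|=(1/2+o(1))n$.
\item[(b)] \textup{(\cite{Six}, the graph $F_{70}$)} For $(s,t)=(2,4)$, the graphon $B_{1/2}$ is the only extremal graphon, up to weak isomorphism.
\end{enumerate}
\end{theorem}

\section{The bipartite problem}\label{se:bip}

For an integer $r\ge2$ and reals $a,b\ge0$, let
\begin{equation}\label{eq:Y}
Y_r(a,b):=(r-1)a^r+b^r-ra^{r-1}b=(a-b)^2\sum_{l=0}^{r-2}(l+1)a^lb^{r-2-l}.
\end{equation}
This is non-negative and vanishes only when $a=b$. In the next lemma we do not assume that $s\le t$.

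\begin{lemma}\label{lm:bip}
Let $s,t\ge2$, let $U$ and $V$ be probability spaces, and let $w:U\times V\to[0,1]$ be measurable. Choose independent points $x_1,\dots,x_s\in U$ and $y_1,\dots,y_t\in V$, and join each pair $x_iy_j$ independently with probability $w(x_i,y_j)$. Let $\mathcal E$ be the event that exactly one of these pairs is not joined. Then $\P(\mathcal E)\le\omega$, with equality only if $w=p$ almost everywhere. Moreover, every random variable $f=f(x_1,\dots,x_s)\in[0,1]$ satisfies
\begin{equation}\label{eq:robust}
\E\bigl[(1-f)\1_{\mathcal E}\bigr]\le\omega\left(1-\frac{\E f}{100m^2}\right).
\end{equation}
\end{lemma}

\begin{proof}
Define the random variables
\[
g:=p^{-s}\!\int_V\prod_{l=1}^s w(x_l,y)\,dy,\qquad
h_i:=p^{1-s}\!\int_V\prod_{l\ne i}w(x_l,y)\,dy,\qquad
g':=p^{-t}\!\int_U\prod_{j=1}^t w(x,y_j)\,dx .
\]
Condition on $x_1,\dots,x_s$. A given $y_j$ is joined to all of these points with probability $p^sg$, and to all except $x_i$ with probability $p^{s-1}(h_i-pg)$. Using $mp=m-1$ and then~\eqref{eq:Y}, we get
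\begin{align}
\pi:=\frac{\P(\mathcal E\mid x_1,\dots,x_s)}{\omega}
&=g^{t-1}\Bigl(g+t\sum_{i=1}^s(h_i-g)\Bigr)\label{eq:pi}\\
&=\sum_{i=1}^sh_i^t-(s-1)g^t-\sum_{i=1}^sY_t(g,h_i).\nonumber
\end{align}
Fubini's theorem gives $\E g^t=\E(g')^s$ and $\E h_i^t=\E(g')^{s-1}$. Taking expectations, we obtain the identity
\begin{equation}\label{eq:identity}
D:=1-\frac{\P(\mathcal E)}{\omega}=\sum_{i=1}^s\E\,Y_t(g,h_i)+\E\,Y_s(g',1).
\end{equation}
Thus $D\ge0$. The same identity with the two sides exchanged shows that $D\ge\E\,Y_t(g,1)$.

Suppose that $D=0$. Then $g=g'=1$ almost surely. For $X\subseteq U$ of positive measure, let $w_X(y)$ be the average of $w(\cdot,y)$ over $X$. Averaging the equation $g=1$ over product sets shows that $w_X^s$, $w_U^s$ and $w_U^{s-1}w_X$ all have integral $p^s$. Hence $\int_V Y_s(w_U,w_X)=0$, that is, $w_X=w_U$ almost everywhere. So $w$ does not depend on its first argument. In the same way, $g'=1$ implies that it does not depend on the second. Thus $w$ is constant, and the constant is~$p$.

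To prove~\eqref{eq:robust}, put $Z:=Y_t(g,1)+\sum_iY_t(g,h_i)$, so that $\E Z\le2D$. We claim that
\begin{equation}\label{eq:pointwise}
\pi\ge\frac12-25m^2Z .
\end{equation}
As $\pi\ge0$, we may assume that $Z\le1/(50m^2)$. By~\eqref{eq:Y} we have $(g-1)^2\le Z$, so $|g-1|\le1/(7m)$. Since $m\ge2t$, both $g^{t-1}$ and $g^{t-2}$ are at least $13/14$. Also $(g-h_i)^2g^{t-2}\le Z$, which gives $|g-h_i|\le1/(6m)$. Now~\eqref{eq:pi} yields $\pi\ge\frac{13}{14}\bigl(\frac{27}{28}-\frac16\bigr)>\frac12$, and~\eqref{eq:pointwise} follows.

By~\eqref{eq:pointwise}, we have $\E[f\pi]\ge\frac12\E f-50m^2D$. Since $f\pi\ge0$, it follows that
\[
\E[(1-f)\pi]=1-D-\E[f\pi]\le1-D-\frac{\E[f\pi]}{50m^2}\le1-\frac{\E f}{100m^2},
\]
which is~\eqref{eq:robust}.
\end{proof}

\section{The inducibility constant of $T^-_{s,t}$}\label{se:const}

In this section $t$ is sufficiently large, and $o(1)$ refers to $t\to\infty$, uniformly in $s$ and in the graphon. We first show that the rows of an extremal graphon are close to those of a complete bipartite graphon, one of whose parts may be very small.

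\begin{lemma}\label{lm:rows}
For every extremal graphon $W$ there is a measurable partition $[0,1]=U\cup V$ with the following properties.
\begin{enumerate}
\item[(a)] If $R_W(f)\ge\lambda_F$, then $f$ is within $L^1$-distance $1/10$ of $\1_U$ or of $\1_V$.
\item[(b)] We have $\|W(x,\cdot)-\1_V\|_1\le1/10$ for almost all $x\in U$, and $\|W(x,\cdot)-\1_U\|_1\le1/10$ for almost all $x\in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:lower} and Lemma~\ref{lm:sample}, we have $\delta_\square(F,W)=o(1)$. So there is a partition $[0,1]=U'\cup V'$ such that $W$ is $o(1)$-close in the cut norm to the indicator function $K$ of $(U'\times V')\cup(V'\times U')$. The difference $W-K$ has constant sign on each of the four blocks, so $\|W-K\|_1=o(1)$.

Put $\e:=1/60$ and suppose that $R_W(f)\ge\lambda_F$. In the experiment that defines $R_W(f)$, let $X$ consist of the indices $i$ with $x_i\in U'$, and let $X'$ consist of the other indices. The Azuma--Hoeffding inequality, applied with vertex exposure, shows that the following hold with probability $1-\mathrm e^{-\Omega(\kappa)}$.
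\begin{itemize}
\item The graph $\mathbb G(\kappa-1,W)$ differs from the complete bipartite graph with parts $X,X'$ in at most $\e\kappa^2$ pairs.
\item The symmetric differences of the neighbourhood of the root with $X$ and with $X'$ have sizes within $\e\kappa$ of their expectations, which are $(\kappa-1)\|f-\1_{U'}\|_1$ and $(\kappa-1)\|f-\1_{V'}\|_1$.
\end{itemize}
By~\eqref{eq:lower}, some outcome has these properties and is isomorphic to $F$. In this outcome, deleting the root leaves a complete bipartite graph with at most one edge missing. One of its parts, say $S$, differs from the neighbourhood of the root in at most one vertex.

Let $j:=|S\bigtriangleup X|$. The complete bipartite graphs defined by $S$ and by $X$ differ in $j(\kappa-1-j)$ pairs, so this number is at most $\e\kappa^2+1$. Hence $S$ is within $3\e\kappa$ vertices of $X$ or of $X'$. It follows that $f$ is within $L^1$-distance $5\e$ of $\1_{U'}$ or of $\1_{V'}$.

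By~\eqref{eq:root}, this conclusion applies to almost every row of $W$. Let $U$ be the set of $x$ with $\|W(x,\cdot)-\1_{V'}\|_1\le5\e$, and let $V$ be its complement. Almost every $x\in U\bigtriangleup U'$ satisfies $\|W(x,\cdot)-K(x,\cdot)\|_1\ge1-5\e$, so $U\bigtriangleup U'$ has measure $o(1)$. Both properties follow, since $6\e=1/10$.
\end{proof}

We will use the following observation twice. For every edge of $F$, at least $\kappa-3$ of the other $\kappa-2$ vertices are adjacent to exactly one of its ends. If two rows are within distance $1/10$ of the same indicator function, then a random vertex is adjacent to exactly one of the two corresponding vertices with probability at most $1/5$. Therefore, conditioned on two vertices with such rows being adjacent, the sample is isomorphic to $F$ with probability at most
\begin{equation}\label{eq:split}
\kappa\,5^{3-\kappa}.
\end{equation}

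\begin{theorem}\label{th:graphon}
For large $t$, we have $\lambda_F=\omega\varphi^*$, and the extremal graphons are exactly the graphons $B_x$ with $\varphi(x)=\varphi^*$.
\end{theorem}

\begin{proof}
Let $W$ be extremal. Take $U$ and $V$ from Lemma~\ref{lm:rows}, and let $x$ be the measure of $U$. Call an edge of $\mathbb G(\kappa,W)$ \emph{internal} if its two points lie in the same part. If $x\in\{0,1\}$, then every edge is internal, and~\eqref{eq:split} gives $\lambda_F\le\kappa^35^{3-\kappa}$. This contradicts~\eqref{eq:lower}, so $0<x<1$.

Let $\nu$ be the larger of the averages of $W$ over $U^2$ and over $V^2$. By symmetry, assume that it is attained on $U^2$. A given pair is an internal edge with probability at most $\nu$. By~\eqref{eq:split}, the probability that the sample is isomorphic to $F$ and has an internal edge is at most $\nu\kappa^35^{3-\kappa}$.

Now consider samples that are isomorphic to $F$ and have no internal edge. The number of points in $U$ must be $s$ or $t$, which happens with probability $\varphi(x)$. Condition on the set of indices whose points lie in $U$. The event $\mathcal E$ of Lemma~\ref{lm:bip} must hold for $w:=W|_{U\times V}$, and the first two points $x_1,x_2$ in $U$ must be non-adjacent. We apply~\eqref{eq:robust} with $f:=W(x_1,x_2)$, for which $\E f=\nu$. Together with~\eqref{eq:lower} and the previous paragraph, this gives
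\[
\omega\varphi^*\le\lambda_F\le\omega\varphi^*\left(1-\frac{\nu}{100m^2}\right)+\nu\kappa^35^{3-\kappa}.
\]
Since $m\le\kappa^2$ and $\omega\varphi^*\ge1/(\mathrm e(\kappa+1))$, the coefficient of $\nu$ on the right-hand side is negative for large $\kappa$. Hence $\nu=0$ and $\lambda_F=\omega\varphi^*$.

As there are now no internal edges, the equality $\lambda_F=\omega\varphi^*$ forces $\varphi(x)=\varphi^*$ and $\P(\mathcal E)=\omega$. By Lemma~\ref{lm:bip}, we have $W=p$ almost everywhere on $U\times V$. Thus $W=B_x$, with parts $U$ and $V$. Conversely, every $B_x$ with $\varphi(x)=\varphi^*$ attains the value $\omega\varphi^*$.
\end{proof}

This proves~\eqref{eq:main}. It also proves Theorem~\ref{th:main}(i), because every subsequential limit of almost extremal graphs is an extremal graphon.

\section{Structure of large extremal graphs}\label{se:struct}

Here $s$ and $t$ are fixed and $n\to\infty$. The next result completes the proof of Theorem~\ref{th:main}.

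\begin{theorem}\label{th:struct}
Statement (ii) of Theorem~\ref{th:main} holds if $t$ is sufficiently large, and also if $(s,t)=(2,4)$.
\end{theorem}

\begin{proof}
It suffices to argue along a subsequence. By Theorems~\ref{th:graphon} and~\ref{th:small}(b), we may assume that the extremal graphs $G$ converge to an extremal graphon $W=B_x$, with parts $U$ and $V$. Take a partition $V_0\cup V_1$ as in Theorem~\ref{th:main}(i), with $|V_0|=(x+o(1))n$.

Write $R(\alpha,\beta):=R_W(\alpha\1_U+\beta\1_V)$. By~\eqref{eq:root}, we have $R(0,p)=R(p,0)=\lambda_F$.

\begin{claim}\label{cl:vertex}
If $\alpha,\beta\in[0,1]$ and $R(\alpha,\beta)\ge\lambda_F$, then $\{\alpha,\beta\}=\{0,p\}$.
\end{claim}

\begin{proof}[Proof of Claim]
Suppose first that $t$ is large. The proof of Theorem~\ref{th:graphon} shows that $U\cup V$ is the partition from Lemma~\ref{lm:rows}. By part (a) of that lemma and by symmetry, we may assume that the row of the root is within distance $1/10$ of $\1_V$. By~\eqref{eq:split}, the outcomes in which the root has a neighbour in $U$ contribute at most $\alpha\kappa^25^{3-\kappa}$ to $R(\alpha,\beta)$.

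In every other outcome isomorphic to $F$, the root and $i-1$ points of $U$ form one part of $F$, and $j$ points of $V$ form the other, where $\{i,j\}=\{s,t\}$. Given such a split, the root has no neighbour in $U$ with probability $(1-\alpha)^{i-1}\le1-\alpha$. Independently, exactly one crossing pair is missing with probability
\[
j\beta^{j-1}(1-\beta)p^{m-j}+\beta^j(m-j)(1-p)p^{m-j-1}=\omega-p^{m-j-1}Y_j(\beta,p).
\]
This has its unique maximum at $\beta=p$. Comparing with $R(0,p)$, we obtain
\[
R(\alpha,\beta)\le(1-\alpha)\lambda_F+\alpha\kappa^25^{3-\kappa},
\]
and the inequality is strict if $\alpha=0$ and $\beta\ne p$. The claim follows from~\eqref{eq:lower}.

Now let $(s,t)=(2,4)$, so that $x=1/2$ and $p=7/8$. The root can play the vertex of degree $4$, the vertex of degree $3$, one of the three vertices of degree $2$, or the leaf. Listing these roles in this order, we see that $R(\alpha,\beta)$ is a constant multiple of $r(\alpha,\beta)+r(\beta,\alpha)$, where
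\begin{align*}
p^7(1-p)\,r(\alpha,\beta):={}&(1-\alpha)\beta^3p^3\bigl(\beta(1-p)+\alpha(1-p)^3\bigr)+(1-\alpha)\beta^3(1-\beta)p^4\\
&+3(1-\alpha)^3\beta^2p^5(1-p)+(1-\alpha)^3\beta(1-\beta)p^6 .
\end{align*}
(The first term has two summands because the leaf can lie in either part.) With $b:=\beta/p\le8/7$, this becomes
\[
r(\alpha,\beta)=(1-\alpha)\Bigl(8b^3-6b^4+\frac{\alpha b^3}{56}\Bigr)+(1-\alpha)^3(8b-4b^2).
\]
We have $0\le8b^3-6b^4\le2$ and $0\le8b-4b^2\le4$, and both maxima are attained only at $b=1$. Thus the value $\lambda_F$ corresponds to $r(\alpha,\beta)+r(\beta,\alpha)=6$, and
\begin{equation}\label{eq:r}
r(\alpha,\beta)\le2(1-\alpha)+4(1-\alpha)^3+\alpha/30 .
\end{equation}

Assume by symmetry that $\alpha\le\beta$. If $\alpha\ge1/3$, then~\eqref{eq:r} shows that both $r(\alpha,\beta)$ and $r(\beta,\alpha)$ are less than $3$. If $0<\alpha<1/3$, then~\eqref{eq:r} gives $r(\alpha,\beta)\le6-10\alpha+\alpha/30$. Also, with $a:=\alpha/p<8/21$, we have
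\[
r(\beta,\alpha)\le8a^3+\frac{a^3}{56}+8a-4a^2\le8a=\frac{64\alpha}{7}.
\]
So the sum is again less than $6$. Finally, if $\alpha=0$ then $r(\beta,\alpha)=0$, and $r(0,\beta)\ge6$ only for $\beta=p$.
\end{proof}

Replacing a vertex of $G$ by a clone of another vertex cannot increase $\Lambda_F(G)$. Hence every vertex lies in at least $(\lambda_F+o(1))\binom{n-1}{\kappa-1}$ copies of $F$. By quasirandomness, a vertex with $\alpha|V_0|$ neighbours in $V_0$ and $\beta|V_1|$ neighbours in $V_1$ lies in $(R(\alpha,\beta)+o(1))\binom{n-1}{\kappa-1}$ copies. Claim~\ref{cl:vertex} and compactness show that $(\alpha,\beta)$ is $o(1)$-close to $(0,p)$ or to $(p,0)$, uniformly over the vertices. After moving $o(n)$ vertices, we may therefore assume that every vertex of $V_i$ has $o(n)$ neighbours in $V_i$ and $(p+o(1))|V_{1-i}|$ neighbours in $V_{1-i}$.

It remains to rule out edges inside the parts. Suppose that $uw$ is such an edge, say in $V_0$. Passing to a subsequence, assume that $|\Gamma(u)\cap\Gamma(w)|/|V_1|$ tends to some $z\in[2p-1,p]$. We delete $uw$ and compare the embeddings of $F$ whose images contain both $u$ and $w$. Only $o(n^{\kappa-2})$ of these use another edge in a part, and we ignore them.

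We gain $\Omega(n^{\kappa-2})$ embeddings in which $u$ and $w$ are two twins in the part of $F$ of size $t$. In an embedding that we lose, $uw$ is the only edge inside a part, so it is the image of a bridge of $F$. If $s\ge3$ then $F$ has no bridge, and we have a contradiction.

If $s=2$, then the only bridge is the pendant edge, and the number of lost embeddings is
\[
\Bigl(2x(1-x)^{t-1}(p-z)^{t-1}p^{t-1}+o(1)\Bigr)n^t.
\]
On the other hand, we gain a further $\bigl(2(1-x)^t(p-z)z^{t-1}+o(1)\bigr)n^t$ embeddings in which $\{u,w\}$ is the part of $F$ of size $2$. Here $p-z\le1/(2t)$ and $z^{t-1}\ge(1-1/t)^{t-1}\ge1/\mathrm e$. So this further gain covers the loss, up to $o(n^t)$, provided that $(2t)^{2-t}\le(1-x)/\mathrm e$. This holds for $t=4$, where $x=1/2$. It also holds for large $t$, because $\kappa(1-x)\ge\varphi(x)\ge1/(\kappa+1)$. Thus deleting $uw$ increases $\Lambda_F(G)$, a contradiction.
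\end{proof}

\section{Exact results for $T^-_{2,3}$ and $T^-_{2,4}$}\label{se:exact}

In this section $s=2$, $t\in\{3,4\}$, $q=2t$ and $p=1-1/q$. The integers $v,d,c$ are as in Theorem~\ref{th:design}, and $v\to\infty$. Note that $d=pv+1/q$ and $c(v-1)=d(d-1)$. Let $N$ denote the right-hand side of~\eqref{eq:design}.

Put $h(y,z):=y(y-1)\cdots(y-t+2)\,(z-y)$, and write $c_{uw}:=|\Gamma(u)\cap\Gamma(w)|$. A copy of $F$ in a bipartite graph $G$ with parts $V_0,V_1$ is determined by an ordered pair $(u,w)$ of vertices in one part, $t-1$ common neighbours of $u$ and $w$, and a vertex of $\Gamma(u)\setminus\Gamma(w)$. Hence
\begin{equation}\label{eq:count}
(t-1)!\,\Lambda_F(G)=\sum_{i=0}^1\ \sum_{u\ne w\in V_i}h(c_{uw},\deg u).
\end{equation}
Here and below, such sums are over ordered pairs. In particular, the incidence graph of a symmetric $(v,d,c)$-design has exactly $N$ copies of $F$.

\begin{proof}[Proof of Theorem~\ref{th:design}]
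Let $G$ be an extremal graph of order $2v$ with $\Lambda_F(G)\ge N$. By the preceding remark, it is enough to show that $G$ is the incidence graph of a symmetric $(v,d,c)$-design.

By Theorems~\ref{th:small} and~\ref{th:struct}, the graph $G$ is bipartite and $p$-quasirandom, and all its degrees are $(p+o(1))v$. Its parts $V_0$ and $V_1$ have sizes $v_0=v+j$ and $v_1=v-j$, where $j=o(v)$ is an integer.

Let $\rho:=|E(G)|/(v_0v_1)$. For $i\in\{0,1\}$, define
\[
d_i:=\rho v_{1-i},\qquad c_i:=\frac{d_i(d_{1-i}-1)}{v_i-1},\qquad
g(j,\rho):=\sum_{i=0}^1v_i(v_i-1)\,h(c_i,d_i).
\]
Thus $g(j,\rho)$ is the value that~\eqref{eq:count} would have if degrees and codegrees were constant on each side. For distinct $u,w\in V_i$, we measure the deviations by
\[
\delta_u:=\deg u-d_i,\qquad \delta_{uw}:=\frac{\delta_u+\delta_w}2,\qquad e_{uw}:=c_{uw}-c_i .
\]
Finally, let
\[
Q_i:=\sum_{u\in V_i}\delta_u^2,\qquad S_i:=\sum_{u\ne w\in V_i}(e_{uw}-2p\delta_{uw})^2,\qquad Q:=Q_0+Q_1,\qquad S:=S_0+S_1 .
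\]

\begin{claim}\label{cl:concave}
We have $(t-1)!\,\Lambda_F(G)\le g(j,\rho)-\bigl(\tfrac12p^{2t-3}+o(1)\bigr)v^{t-1}Q-v^{t-2}S$.
\end{claim}

\begin{proof}[Proof of Claim]
Fix $i$. The unlabelled sums below are over ordered pairs $u\ne w$ in $V_i$. Since the $\delta_u$ sum to zero on each side, double counting gives
\begin{equation}\label{eq:sums}
\sum\delta_{uw}=0,\qquad \sum\delta_{uw}^2=\frac{v_i-2}2\,Q_i,\qquad \sum e_{uw}=Q_{1-i}.
\end{equation}
For every $u\in V_i$ we have $\sum_{w\ne u}c_{uw}=(d_{1-i}-1)\deg u+\sum_{u'\in\Gamma(u)}\delta_{u'}$. We multiply this by $\delta_u$ and sum over $u$. By the operator norm form of quasirandomness, the sum of $\delta_u\delta_{u'}$ over the edges $uu'$ of $G$ is $o(v)\sqrt{Q_0Q_1}$. This proves the first equation below, and the second then follows from~\eqref{eq:sums} by expanding $S_i$:
\begin{equation}\label{eq:mixed}
\sum e_{uw}\delta_{uw}=pvQ_i+o(vQ),\qquad \sum e_{uw}^2=S_i+2p^2vQ_i+o(vQ).
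\end{equation}

As $h$ is affine in its second argument, we may replace $\deg u$ by $d_i+\delta_{uw}$ in~\eqref{eq:count}. All codegrees, as well as $c_i=(p^2+o(1))v$, lie between $(2p-1+o(1))v$ and $(p+o(1))v$. For $y$ in this range and $z=(p+o(1))v$, we have
\[
\frac{\partial^2h}{\partial y^2}(y,z)=(t-1)y^{t-3}\bigl((t-2)z-ty\bigr)+o(v^{t-2})\le-2.2\,v^{t-2}.
\]
Indeed, the main term is largest at $y=(2p-1)v$, where it is $-\frac73v$ for $t=3$ and $-\frac{45}{16}v^2$ for $t=4$. Taylor's theorem in the first argument now gives
\[
h(c_{uw},d_i+\delta_{uw})\le h(c_i,d_i)+\alpha_0\delta_{uw}+\alpha_1e_{uw}+\alpha_2e_{uw}\delta_{uw}-1.1\,v^{t-2}e_{uw}^2 .
\]
Here $\alpha_0,\alpha_1,\alpha_2$ are the partial derivatives $h_z,h_y,h_{yz}$ at $(c_i,d_i)$. They do not depend on $u$ or $w$, and
\[
\alpha_1=\Bigl(-\tfrac12p^{2t-3}+o(1)\Bigr)v^{t-1},\qquad \alpha_2=\bigl((t-1)p^{2t-4}+o(1)\bigr)v^{t-2}.
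\]
By~\eqref{eq:sums} and~\eqref{eq:mixed}, the contribution of $V_i$ to~\eqref{eq:count} is at most
\[
v_i(v_i-1)h(c_i,d_i)+\alpha_1Q_{1-i}+p\bigl((t-1)p^{2t-4}-2.2p\bigr)v^{t-1}Q_i-v^{t-2}S_i+o(v^{t-1}Q).
\]
For both values of $t$ we have $(t-1)p^{2t-4}<1.8<2.2p$, so the term with $Q_i$ can be dropped. Summing over $i$ proves the claim.
\end{proof}

Next, we compare $g(j,\rho)$ with $g(0,d/v)=(t-1)!\,N$. Put $\theta:=\rho v-d=o(v)$ and $\gamma:=2p^{2t-1}/q$.

\begin{claim}\label{cl:g}
We have
\[
g(j,\rho)-g(0,d/v)=\gamma v^t\Bigl(A\theta-B\theta^2-Cj^2+o(|\theta|+\theta^2+j^2)\Bigr),
\]
where $A$, $B$ and $C$ are given in Table~\ref{ta:const}.
\end{claim}

\begin{table}[h!]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c}
\hline
$t$ & $A$ & $B$ & $C$ & $q/(2p^2)$\\
\hline\hline
$3$ & $-108/125$ & $108/5$ & $2$ & $108/25$\\
$4$ & $1280/343$ & $256/7$ & $1$ & $256/49$\\
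\hline
\end{tabular}
\caption{Constants in the proof of Theorem~\ref{th:design}.}\label{ta:const}
\end{table}

\begin{proof}[Proof of Claim]
We can write $g(j,\rho)=v^{t+2}\Phi(1/v,j/v,\rho)$, where $\Phi(\e,y,\rho)$ is a fixed rational function. It is even in $y$ and smooth near $(0,0,p)$. From the definition of $g$,
\begin{align*}
\Phi(0,y,\rho)&=\rho^{2t-1}(1-\rho)(1-y^2)^2\bigl((1+y)^{t-2}+(1-y)^{t-2}\bigr),\\
\Phi(\e,0,\rho)&=2\rho(1-\rho)\prod_{l=0}^{t-2}\left(\frac{\rho(\rho-\e)}{1-\e}-l\e\right).
\end{align*}
In particular, $\Phi(0,0,p)=\gamma$. Let $L:=\log\Phi$. At the point $(0,0,p)$ we have $L_\rho=L_{y\rho}=0$ and
\[
L_{\rho\rho}=-\frac{q^3}{q-1}=-2B,\qquad L_{yy}=-2C,\qquad L_{\e\rho}=\frac{t-1}{p^2}+\frac{(t-1)(t-2)}{p^3}.
\]
One checks that $L_{\e\rho}+L_{\rho\rho}/q=A$. Since $d/v=p+1/(qv)$, it follows that at the point $(1/v,0,d/v)$ we have $L_\rho=(A+o(1))/v$. Also $L_y=0$ there, as $L$ is even in $y$.

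We expand $L$ to second order in $(y,\rho)$ around this point, with increments $j/v=o(1)$ and $\theta/v=o(1)$. This gives
\[
\log\frac{g(j,\rho)}{g(0,d/v)}=\frac{A\theta-B\theta^2-Cj^2+o(|\theta|+\theta^2+j^2)}{v^2}.
\]
The right-hand side is $o(1)$ and $g(0,d/v)=(\gamma+o(1))v^{t+2}$, so the claim follows by exponentiating.
\end{proof}

We now combine the two claims. Observe that $\frac12p^{2t-3}v^{t-1}Q=\gamma v^t\cdot\frac{q}{2p^2}\cdot\frac Q{2v}$. Table~\ref{ta:const} shows that $|A|<4$, $B>21$, $C\ge1$ and $q/(2p^2)>4.3$. Hence, for large $v$,
\begin{equation}\label{eq:final}
0\le\frac{(t-1)!\,(\Lambda_F(G)-N)}{\gamma v^t}\le4|\theta|-21\theta^2-\frac{j^2}2-4.3\,\frac Q{2v}-\frac S{\gamma v^2}.
\end{equation}
Since $4|\theta|-21\theta^2\le4/21<1/2$ and $j$ is an integer, we have $j=0$.

The average degree on each side is now $d+\theta$. As the degrees and $d$ are integers, we obtain
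\[
Q_i=\sum_{u\in V_i}(\deg u-d)^2-v\theta^2\ge\sum_{u\in V_i}|\deg u-d|-v\theta^2\ge v(|\theta|-\theta^2).
\]
Thus $|\theta|\le\theta^2+Q/(2v)$, and~\eqref{eq:final} gives
\[
0\le-17\theta^2-0.3\,\frac Q{2v}-\frac S{\gamma v^2}.
\]
Therefore $\theta=Q=S=0$. This means that all degrees equal $d$ and that all codegrees inside the parts equal $c$, as required.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:PG}]
Let $v=(8^{r+1}-1)/7$ with $r$ large, and write $v=64\mu+9$. The points and hyperplanes of $PG(r,8)$ form a symmetric $(64\mu+9,\,8\mu+1,\,\mu)$-design. Its complement is a symmetric $(v,d,c)$-design, so the first statement follows from Theorem~\ref{th:design}.

Suppose that $\Lambda_F(n)$ is eventually a quasi-polynomial with period $M$. Infinitely many of the above values of $\mu$ lie in one residue class $\mu_0$ modulo $M$. The right-hand side of~\eqref{eq:design} is a polynomial in $\mu$, so equality holds for all large $\mu\equiv\mu_0\pmod M$. By Theorem~\ref{th:design}, a symmetric $(64\mu+9,\,8\mu+1,\,\mu)$-design exists for all these~$\mu$.

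The Bruck--Ryser--Chowla theorem~\cite{CR} states that if a symmetric $(v,k,\lambda)$-design exists with $v$ odd, then $X^2=(k-\lambda)Y^2+(-1)^{(v-1)/2}\lambda Z^2$ has a non-zero integer solution. In our case the equation is
\[
X^2=(7\mu+1)Y^2+\mu Z^2 .
\]
Take a prime $\ell\equiv3\pmod7$ that does not divide $M$. Choose a large $\mu\equiv\mu_0\pmod M$ with $7\mu+1\equiv\ell\pmod{\ell^2}$. By quadratic reciprocity, $-7$ is a non-residue modulo $\ell$, and hence so is $\mu$. So in any solution $\ell$ divides $X$ and $Z$, and then it also divides $Y$. Thus there is no primitive solution, a contradiction.
\end{proof}

\section{Concluding remarks}

Lemma~\ref{lm:bip} holds for all $s,t\ge2$, and the assumption $t\ge t_0$ is needed only to exclude non-bipartite competitors. In view of Table~\ref{ta:known}, we conjecture that~\eqref{eq:main} holds for every pair $2\le s\le t$ other than $(2,2)$. The smallest open cases are $(2,5)$ and $(3,4)$.

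One of the examples in~\cite{Six} is $T_{3,3}$ with two disjoint edges removed. It would be interesting to know whether quasirandom bipartite graphs are optimal whenever a matching of fixed size is removed from a large complete bipartite graph. The identity~\eqref{eq:identity} does not seem to extend directly to this setting.

Theorem~\ref{th:design} does not determine $\Lambda_F(n)$ when the required design does not exist, or when $n$ lies in another residue class. For $s\ge3$, the number of copies also depends on the common neighbourhoods of triples, so different designs with the same parameters can give different counts. We leave open whether the non-incidence graph of points and hyperplanes of $PG(r,9)$ is extremal for $T^-_{3,3}$ when $r$ is large, and whether it is then the only extremal graph.

\end{document}
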